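\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\nr}[2]{\langle #1\rangle_{#2}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Heat kernel without the parametrix]{Heat kernel of anisotropic nonlocal
operators without the parametrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47D03; Secondary 60J35, 35K08}

\begin{abstract}
We give a short proof of the theorems of Bogdan, Sztonyk and Knopova on the heat
kernel of anisotropic stable-like operators with H\"older coefficients. Three a
priori inequalities take the place of Levi's method. The exponential factor in the
estimates is improved to a polynomial one.
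\end{abstract}

\maketitle

\section{Introduction and main results}\label{s:intro}

A Markov semigroup of jump type is prescribed by its L\'evy kernel $\nu(x,du)$, the
rate at which mass at $x$ is displaced by $u$. If $\nu$ does not depend on $x$, then
Fourier inversion gives the transition density, or heat kernel, $p_t(x,y)$. If $\nu$
is only H\"older continuous in $x$, and the jumps are confined to a thin set of
directions, then both the existence and the size of $p$ are in question.

Bogdan, Sztonyk and Knopova \cite{BSK} answered both questions for kernels
comparable to a symmetric $\alpha$-stable L\'evy measure which has Hausdorff-type
regularity of order $\gamma>d-\alpha$. Their upper bound is the one known for
convolution semigroups \cite{BS,KS,W}. Their proof uses Levi's parametrix, as do the
papers \cite{Ko,CZ,GS} on isotropic kernels and the later, more general
constructions in \cite{KKS,MS}. Summing the parametrix series is the smaller part of
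the work in \cite{BSK}. One must also prove H\"older estimates for the series, apply
the operator to a singular space-time integral by means of cancellations,
differentiate the iterated kernels in time, and identify the generator. We know of no
other proof of these theorems.

Here we dispense with those steps. We consider a smooth solution issued from an
approximate point mass, on a time interval of length at most $T\le1$, and attach three
scale-invariant numbers to it. The number $a$ measures its supremum, $b$ its size
relative to the expected majorant, and $c$ its second differences relative to the same
majorant. Freezing the coefficients at the pole, comparing with a barrier, and freezing
the coefficients at the point of evaluation give, in turn,
\[
a\le C+CT^{\theta/\alpha}(b+c),\qquad b\le Ca,\qquad c\le C(1+b).
\]
For small $T$ this bounds all three numbers. We apply the estimate to bounded
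perturbations of a stable generator, whose semigroups are available at once, and we let
the perturbed operators tend to the given one. The bound for $c$ controls slightly more
than $\alpha$ derivatives. Hence the equation survives in the limit, and the equation
itself estimates $\partial_tp$.

The ingredients have a history. Frozen kernels are estimated by separating small and
large jumps, as in \cite{BS,KS,BSK}. Duhamel's formula frozen at the point of
evaluation is a known route to Schauder estimates \cite{CMP,HWZ,HWW}. Self-similar
barriers are customary for fractional diffusions, and the action of the fractional
Laplacian on power weights is estimated in \cite{BV}. Off-diagonal bounds are often
derived from on-diagonal ones for symmetric forms, see \cite{KW}. For second order
equations in non-divergence form, fundamental solutions are estimated by means of a
priori bounds in \cite{DKL}. As in \cite{Ko,BSK}, uniqueness comes from the maximum
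principle. Our contribution is the closed system of inequalities above and the
construction based on it. No result of \cite{BSK} is used.

We now describe the setting. Let $d\ge1$ and $0<\alpha<2$. Let $\mu_0$ be a finite
symmetric measure on the unit sphere $\mathbb S$ whose support spans $\Rd$, and put
\[
\nu_0(A)=\int_{\mathbb S}\int_0^\infty\I_A(r\sigma)\,r^{-1-\alpha}\,dr\,\mu_0(d\sigma).
\]
Let $\nu(x,du)$ be a kernel on $\Rd$ with $\nu(x,A)=\nu(x,-A)$. The assumptions are
those of \cite{BSK}.
\begin{itemize}
\item[\textbf{A1}.] There are $c_0>0$ and $\gamma\ge0$ such that $\alpha+\gamma>d$ and
$\nu_0(B(x,r))\le c_0r^\gamma$ whenever $|x|=1$ and $0<r<1/2$.
\item[\textbf{A2}.] There are $M\ge1$ and $\eta\in(0,1]$ such that for all
$x,z\in\Rd$, in the sense of measures,
\[
M^{-1}\nu_0\le\nu(x,\cdot)\le M\nu_0,\qquad
|\nu(x,\cdot)-\nu(z,\cdot)|\le M(|x-z|^\eta\wedge1)\,\nu_0 .
\]
\end{itemize}
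Write $\Delta_uf(x)=f(x+u)+f(x-u)-2f(x)$. For a symmetric L\'evy measure $m$ let
\[
L^mf(x)=\lim_{\delta\to0}\frac12\int_{|u|>\delta}\Delta_uf(x)\,m(du),
\]
if the limit exists and is finite. We put $L^z=L^{\nu(z,\cdot)}$ and $Lf(x)=L^xf(x)$.
By $C_0$ we denote the continuous functions vanishing at infinity (on $\Rd$, unless
another set is indicated), and by $C_0^2$ the functions whose derivatives of order at
most $2$ are in $C_0$. The majorant is
\[
G_t(x)=t^{-d/\alpha}\big(1+t^{-1/\alpha}|x|\big)^{-\alpha-\gamma}.
\]
We fix arbitrary exponents $\theta$ and $\rho$ with
\[
0<\theta<\eta\wedge\alpha\wedge(\alpha+\gamma-d),\qquad
\alpha<\rho<2\wedge(\alpha+\theta).
\]

\begin{theorem}\label{t:exist}
There is a continuous function $p_t(x,y)\ge0$ of $t>0$ and $x,y\in\Rd$ such that
\begin{equation}\label{e:eq}
\partial_tp_t(x,y)=L_xp_t(x,y),\qquad t>0,\ x,y\in\Rd,
\end{equation}
and such that $P_tf(x):=\int p_t(x,y)f(y)\,dy$ satisfies
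\begin{equation}\label{e:init}
\lim_{t\to0}\|P_tf-f\|_\infty=0,\qquad f\in C_0.
\end{equation}
\end{theorem}

\begin{theorem}\label{t:est}
There are $C,N>0$ such that for all $t>0$ and $x,x',y\in\Rd$,
\begin{align}
|\partial_t^kp_t(x,y)|&\le C(1+t)^Nt^{-k}G_t(y-x),\qquad k=0,1,\label{e:up}\\
|p_t(x,y)-p_t(x',y)|&\le C(1+t)^N\Big(\frac{|x-x'|}{t^{1/\alpha}}\Big)^{\theta}
\big(G_t(y-x)+G_t(y-x')\big),\label{e:hol}\\
|\Delta_up_t(\cdot,y)(x)|&\le C(1+t)^N\Big(\frac{|u|}{t^{1/\alpha}}\Big)^{\rho}
G_t(y-x),\qquad |u|\le t^{1/\alpha}.\label{e:sec}
\end{align}
\end{theorem}

\begin{theorem}\label{t:semi}
The operators $P_t$ form a strongly continuous semigroup on $C_0$, and
$\int p_t(x,y)\,dy=1$. The generator of the semigroup extends $(L,C_0^2)$. For
$f\in C_0$, the function $U(t,x)=P_tf(x)$ is the only solution of
\begin{equation}\label{e:cauchy}
\partial_tU=LU\ \text{ on }(0,\infty)\times\Rd,\qquad U(0,\cdot)=f,
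\end{equation}
such that $e^{-\lambda t}U\in C_0([0,\infty)\times\Rd)$ for some $\lambda\in\mathbb R$.
\end{theorem}

These statements contain Theorems 1.1--1.3 of \cite{BSK}. There the factor in
\eqref{e:up} and \eqref{e:hol} is $e^{ct}$ rather than $(1+t)^N$, and \eqref{e:sec} is
absent. By \eqref{e:sec}, the integral defining $L_xp_t(x,y)$ converges absolutely. For
examples, and for the sharpness of the exponent $\alpha+\gamma$, we refer to
\cite{BSK,W}.

The paper is arranged as follows. Section~\ref{s:aux} treats constant coefficients.
Section~\ref{s:apriori} contains the three inequalities. In Section~\ref{s:approx} we
construct $p$ and prove Theorems~\ref{t:exist} and~\ref{t:est}. In Section~\ref{s:semi}
we prove Theorem~\ref{t:semi} and the uniqueness of $p$. There we also check that $p$ is
the sum of the series by which it is defined in \cite{BSK}.

\section{Convolution semigroups}\label{s:aux}

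\subsection{Notation and preliminaries}
The constants $C,N$ may change from line to line. They depend only on $d$, $\alpha$,
$\gamma$, $\nu_0$, $M$, $\eta$, $\theta$ and $\rho$, and any further dependence is shown
by a subscript. Let
\[
\beta=\alpha+\gamma,\qquad w=G_1,\qquad \omega(x)=|x|^\theta\wedge1,\qquad
\A f(x)=\frac12\int|\Delta_uf(x)|\,\nu_0(du).
\]
By \textbf{A2} we have $LC_0^2\subset C_0$, and wherever $\A f(x)<\infty$,
\begin{equation}\label{e:LA}
|Lf(x)|\le M\A f(x),\qquad |(L-L^z)f(x)|\le M\omega(x-z)\A f(x).
\end{equation}
Since $\nu_0(RA)=R^{-\alpha}\nu_0(A)$, we also have
\begin{equation}\label{e:Asc}
\A[f(\cdot/R)](x)=R^{-\alpha}(\A f)(x/R),\qquad R>0.
\end{equation}
We shall use without comment that $w(x+u)\le2^\beta w(x)$ for $|u|\le1$, and that $G_s$
and $G_t$ are comparable for $t/2\le s\le t$. As $\theta<\beta-d$,
\begin{equation}\label{e:mom}
\|G_t\|_1=C,\qquad \big\||x|^\theta G_t\big\|_1=Ct^{\theta/\alpha},\qquad
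\big\||x|^\theta G_t\big\|_\infty\le t^{(\theta-d)/\alpha}.
\end{equation}
The restriction of a measure $m$ to $\{|u|>1\}$ is denoted by $\bar m$.

\begin{lemma}\label{l:w}
For $0<r\le1$,
\[
\bar\nu_0*w\le Cw,\qquad G_r*w\le Cw,\qquad(\omega G_r)*w\le Cr^{\theta/\alpha}w.
\]
In particular, by scaling, $G_r*G_t\le CG_t$ for $0<r\le t$.
\end{lemma}
\begin{proof}
We have $w*w\le Cw$, because $w$ is integrable and one of $|z|$, $|x-z|$ is at least
$|x|/2$. Let $B=B(0,1/2)$. Since $w\le C\I_B*w$, every measure $\mu$ such that
$\mu(z+B)\le Kw(z)$ for all $z$ satisfies $\mu*w\le CKw*w\le CKw$. We check this
condition for the three measures in question. For $|z|\le2$ their total masses suffice,
see \eqref{e:mom}. For $|z|>2$, \textbf{A1} gives
\[
\nu_0(z+B)=|z|^{-\alpha}\nu_0\big(B(z/|z|,1/(2|z|))\big)\le c_0|z|^{-\beta},
\]
while $G_r(x)\le r^{(\beta-d)/\alpha}|x|^{-\beta}\le r^{\theta/\alpha}|x|^{-\beta}$.
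\end{proof}

We measure functions at the scale $t^{1/\alpha}$ by
\[
\nr ft=\sup_x\frac{|f(x)|}{G_t(x)},\qquad
[f]_t=\sup_x\ \sup_{0<|u|\le t^{1/\alpha}}
\frac{|\Delta_uf(x)|}{(t^{-1/\alpha}|u|)^\rho\,G_t(x)} .
\]
For twice continuously differentiable $f$, Taylor's formula and $\rho<2$ give
\begin{equation}\label{e:taylor}
[f]_t\le Ct^{2/\alpha}\nr{D^2f}t .
\end{equation}

\begin{lemma}\label{l:A}
If $f$ is continuous and $\nr ft+[f]_t\le K$, then
\begin{align}
\A f&\le CKt^{-1}G_t,\label{e:A}\\
|f(x+u)-f(x)|&\le CK(t^{-1/\alpha}|u|)^\theta G_t(x),\qquad|u|\le t^{1/\alpha}.
\label{e:march}
\end{align}
\end{lemma}
\begin{proof}
Replacing $f$ by $t^{d/\alpha}f(t^{1/\alpha}\cdot)$, we may assume that $t=1$. Then
\[
\A f\le Kw\int_{|u|\le1}|u|^\rho\,\nu_0(du)+K\,\bar\nu_0*w+K\bar\nu_0(\Rd)\,w\le CKw
\]
by $\rho>\alpha$ and Lemma~\ref{l:w}. For \eqref{e:march} we use Marchaud's classical
argument. If $1/2<2^k|u|\le1$, then the telescoping identity
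\[
f(x+u)-f(x)=2^{-k}\big(f(x+2^ku)-f(x)\big)-\sum_{j=0}^{k-1}2^{-j-1}\Delta_{2^ju}f(x+2^ju)
\]
bounds the left side by $CKw(x)\big(|u|+\sum_j2^{-j}(2^j|u|)^\theta\big)\le
CK|u|^\theta w(x)$. Here we used $\theta<\rho$ and $\theta<1$.
\end{proof}

\begin{lemma}[maximum principle]\label{l:max}
Let $U$ be continuous on $[\tau,T]\times\Rd$, with $U\vee0\in C_0([\tau,T]\times\Rd)$ and
$U(\tau,\cdot)\le0$. Suppose that $\partial_tU$ and $LU$ exist and $\partial_tU\le LU$ at
every point where $U>0$. Then $U\le0$.
\end{lemma}
\begin{proof}
Otherwise $e^{-t}U$ has a positive maximum at a point with $t>\tau$. At that point
$\partial_tU\ge U>0\ge LU$, a contradiction.
\end{proof}

If $U\in C_0([\tau,T]\times\Rd)$ solves $\partial_tU=LU$ for $t>\tau$, then the lemma
applies to $-U$ if $U(\tau)\ge0$, and it always applies to $\pm U-\|U(\tau)\|_\infty$. Thus
solutions preserve nonnegativity, and $\|U(t)\|_\infty$ does not increase.

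\subsection{Estimates of the frozen kernels}
We call a symmetric measure $m$ \emph{admissible} if $M^{-1}\nu_0\le m\le M\nu_0$. Let
$q^m(\xi)=\int(1-\cos\xi\cdot u)\,m(du)$. The function $q^{\nu_0}$ is continuous,
homogeneous of degree $\alpha$ and positive off the origin, so
$q^m(\xi)\ge|\xi|^\alpha/C$. Hence $e^{-tq^m}$ is the Fourier transform of a symmetric
probability density $g_t^m\in C_0^2$. The operators $f\mapsto g^m_t*f$ form a strongly
continuous contraction semigroup on $C_0$, whose generator extends $(L^m,C_0^2)$
\cite[Theorem~31.5]{Sato}. We write $g^z_t$ if $m=\nu(z,\cdot)$, and $g_0^m$ is the unit
mass at $0$. The measure $m_t(A)=t\,m(t^{1/\alpha}A)$ is again admissible, and
\begin{equation}\label{e:sc}
g^m_{rt}(x)=t^{-d/\alpha}g_r^{m_t}(t^{-1/\alpha}x).
\end{equation}

\begin{lemma}\label{l:g}
Let $m,m'$ be admissible and $|m-m'|\le\varepsilon\nu_0$. For $t>0$ and $j=0,1,2$,
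\[
|D^jg_t^m|\le Ct^{-j/\alpha}G_t,\qquad|g_t^m-g_t^{m'}|\le C\varepsilon G_t.
\]
\end{lemma}
\begin{proof}
By \eqref{e:sc} it is enough to prove the first bound for $t=1$. Let
$q(\xi)=\int_{|u|\le1}(1-\cos\xi\cdot u)\,m(du)$. Then $q(\xi)\ge|\xi|^\alpha/C-C$, and all
derivatives of $q$ of positive order are bounded by $C(1+|\xi|)$. So $e^{-q}$ and its
inverse Fourier transform $h$ stay in a bounded subset of the Schwartz class as $m$
varies. In particular $|D^jh|\le Cw$. Since
\[
g^m_1=e^{-\bar m(\Rd)}\sum_{k\ge0}\frac{h*\bar m^{*k}}{k!},
\]
Lemma~\ref{l:w} gives $|D^jg_1^m|\le\sum_kC^{k+1}w/k!\le Cw$.

Next let $m(\lambda)=\lambda m+(1-\lambda)m'$ for $0\le\lambda\le1$. Fourier inversion
shows that $\partial_\lambda g_t^{m(\lambda)}=t(L^m-L^{m'})g_t^{m(\lambda)}$. By the first
bound, \eqref{e:taylor} and \eqref{e:A}, this is at most
$t\varepsilon\A g_t^{m(\lambda)}\le C\varepsilon G_t$ in absolute value.
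\end{proof}

\begin{lemma}\label{l:key}
If $m$ is admissible, $0<r\le t$ and $|u|\le t^{1/\alpha}$, then
\[
\int|\Delta_ug^m_r(z)|\,\omega(z)G_t(x-z)\,dz\le
C(1+t)^{\theta/\alpha}\Big(\frac{|u|}{t^{1/\alpha}}\Big)^\rho
\Big(\frac rt\Big)^{(\theta-\rho)/\alpha}G_t(x).
\]
\end{lemma}
\begin{proof}
By \eqref{e:sc} and $\omega(t^{1/\alpha}z)\le(1+t)^{\theta/\alpha}\omega(z)$, we may assume
that $t=1$. If $|u|\le r^{1/\alpha}$, then
$|\Delta_ug^m_r|\le C|u|^\rho r^{-\rho/\alpha}G_r$ by Lemma~\ref{l:g} and
\eqref{e:taylor}, and Lemma~\ref{l:w} gives the result. If $r^{1/\alpha}<|u|\le1$, we
estimate the three terms of $\Delta_ug^m_r$ separately. Shifting $z$ and using
$\omega(z\pm u)\le\omega(z)+|u|^\theta$, we bound the integral by
\[
C\big((\omega+|u|^\theta)G_r\big)*w(x)\le C|u|^\theta w(x)
\le C|u|^\rho r^{(\theta-\rho)/\alpha}w(x).\qedhere
\]
\end{proof}

\section{A priori estimates}\label{s:apriori}

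Fix once and for all a smooth even probability density $\varphi$ supported in $B(0,1)$,
and let $\varphi_\tau(x)=\tau^{-d/\alpha}\varphi(\tau^{-1/\alpha}x)$. Put
$\|f\|_*=\sum_{j\le2}\nr{D^jf}1$. Given $0<\tau\le1$ and $y\in\Rd$, we call
$v\in C^1([\tau,\infty);C_0)$ a \emph{regular solution started at $(\tau,y)$} if
$v(t)\in C_0^2$, the norm $\|v(t)\|_*$ is bounded on bounded time intervals, and
\[
\partial_tv=Lv,\qquad v(\tau)=\varphi_\tau(\cdot-y).
\]
Such a solution is nonnegative by Lemma~\ref{l:max}. For each $z\in\Rd$, integration of
the derivative of $s\mapsto g^z_{t-s}*v(s)$ gives Duhamel's formula
\begin{equation}\label{e:duh}
v(t)=g^z_{t-s_0}*v(s_0)+\int_{s_0}^tg^z_{t-s}*F^z(s)\,ds,\qquad\tau\le s_0\le t,
\end{equation}
where $F^z(s)=(L-L^z)v(s)$. The next proposition is the heart of the paper. Its constants
do not depend on $\tau$, $y$ or $\|v(t)\|_*$.

\begin{proposition}\label{p:main}
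Every regular solution started at $(\tau,y)$ satisfies
\begin{align}
\nr{v(t,y+\cdot)}t+[v(t,y+\cdot)]_t&\le C(1+t)^N,&&t\ge\tau,\label{e:m1}\\
\|v(t)\|_\infty&\le C(1\wedge t)^{-d/\alpha},&&t\ge\tau,\label{e:m2}\\
\|v(t)-g^y_{t-\tau}*v(\tau)\|_1&\le Ct^{\theta/\alpha},&&\tau\le t\le1.\label{e:m3}
\end{align}
\end{proposition}
\begin{proof}
Translating the kernel $\nu$, we may assume that $y=0$. For $T\ge\tau$ let
\[
a=\sup_{\tau\le t\le T}t^{d/\alpha}\|v(t)\|_\infty,\qquad
b=\sup_{\tau\le t\le T}\nr{v(t)}t,\qquad
c=\sup_{\tau\le t\le T}[v(t)]_t .
\]
These numbers are finite because $v$ is regular. By \eqref{e:LA} and \eqref{e:A},
\begin{equation}\label{e:F}
|F^z(s,x)|\le C(b+c)\,\omega(x-z)\,s^{-1}G_s(x),\qquad\tau\le s\le T.
\end{equation}

\emph{Step 1: freezing at the pole.} Use \eqref{e:duh} with $z=0$ and $s_0=\tau$. By
\eqref{e:F} and \eqref{e:mom},
\begin{equation}\label{e:F0}
\|F^0(s)\|_1+s^{d/\alpha}\|F^0(s)\|_\infty\le C(b+c)s^{\theta/\alpha-1}.
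\end{equation}
One of $s$ and $t-s$ is at least $t/2$, so Lemma~\ref{l:g} gives
\[
\|g^0_{t-s}*f\|_\infty\le Ct^{-d/\alpha}\big(\|f\|_1+s^{d/\alpha}\|f\|_\infty\big),
\qquad0<s\le t.
\]
We apply this to $f=\varphi_\tau$ with $s=\tau$, and to $f=F^0(s)$. The result is
\begin{equation}\label{e:a}
a\le C+CT^{\theta/\alpha}(b+c).
\end{equation}

\emph{Step 2: a barrier.} Let $\psi(\xi)=(1+|\xi|^2)^{-\beta/2}$. As $\psi$ is comparable
to $w$ and $|D^2\psi|\le Cw$, we have $\A\psi\le C\psi$ by \eqref{e:taylor} and
\eqref{e:A}. For $R\ge1$ put
\[
W(t,x)=t^{-d/\alpha}\psi(\xi),\qquad\xi=\frac{x}{Rt^{1/\alpha}}.
\]
Differentiation, \eqref{e:LA} and \eqref{e:Asc} give
\[
\partial_tW=\frac1{\alpha t}\Big(\frac{\beta|\xi|^2}{1+|\xi|^2}-d\Big)W,\qquad
|LW|\le\frac{C}{R^\alpha t}\,W.
\]
Since $\beta>d$, we can fix constants $r_0,R\ge1$ such that $\partial_tW\ge LW$ for
$|\xi|>r_0$. Let $U=v-a(1+r_0^2)^{\beta/2}W$. If $|\xi|\le r_0$, then $U\le0$ by the
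definition of $a$. This region contains the support of $v(\tau)$, so $U(\tau,\cdot)\le0$.
At the points where $U>0$ we have $|\xi|>r_0$, hence $\partial_tU\le LU$. By
Lemma~\ref{l:max}, $U\le0$ on $[\tau,T]\times\Rd$. Since $v\ge0$ and $W\le CG_t$,
\begin{equation}\label{e:b}
b\le Ca.
\end{equation}

\emph{Step 3: freezing at the point of evaluation.} Fix $t\in[\tau,T]$, $x\in\Rd$,
$|u|\le t^{1/\alpha}$ and $0<\delta\le1/2$. Use \eqref{e:duh} with $z=x$ and
$s_0=\tau\vee(1-\delta)t$, so that $s_0\ge t/2$. With this $z$ held fixed, take the second
difference $\Delta_u$ of both sides at $x$.

Consider first $V=g^x_{t-s_0}*v(s_0)$. If $s_0=(1-\delta)t$, we differentiate
$g^x_{\delta t}$. If $s_0=\tau$, we differentiate $\varphi_\tau$ and use
$|D^2\varphi_\tau|\le C\tau^{-2/\alpha}G_\tau$. In both cases Lemmas~\ref{l:g}
and~\ref{l:w} give $|D^2V|\le C(1+b)(\delta t)^{-2/\alpha}G_t$. By \eqref{e:taylor},
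$[V]_t\le C(1+b)\delta^{-2/\alpha}$.

By \eqref{e:F} and Lemma~\ref{l:key}, the second difference of the integral in
\eqref{e:duh} is at most
\begin{multline*}
\frac{C(b+c)}{t}\int_0^{\delta t}\!\!\int|\Delta_ug^x_r(z')|\,\omega(z')G_t(x-z')\,dz'\,dr\\
\le C(b+c)(1+T)^{\theta/\alpha}\delta^\kappa\,(t^{-1/\alpha}|u|)^\rho G_t(x),
\end{multline*}
where $\kappa=1-(\rho-\theta)/\alpha>0$. Taking the supremum over $t$, $x$ and $u$, we get
\[
c\le C\delta^{-2/\alpha}(1+b)+C_1(1+T)^{\theta/\alpha}\delta^\kappa(b+c)
\]
with a constant $C_1\ge1$. Choose $\delta$ so that
$C_1(1+T)^{\theta/\alpha}\delta^\kappa=1/2$. Then $\delta\le1/2$, as $\kappa<1$. Since
$c<\infty$,
\begin{equation}\label{e:c}
c\le C(1+T)^N(1+b).
\end{equation}

\emph{Step 4: conclusion.} For $T\le1$, the inequalities \eqref{e:a}, \eqref{e:b} and
\eqref{e:c} give $a\le C+CT^{\theta/\alpha}(1+a)$. Hence there is a constant
$T_0\in(0,1]$ such that $a\le C$ for $T=T_0\vee\tau$. (If $\tau\ge T_0$, then simply
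$a=\|\varphi\|_\infty$.) Since $\|v(t)\|_\infty$ does not increase, \eqref{e:m2} follows.
Thus $a\le C(1+T)^{d/\alpha}$ for every $T$, and \eqref{e:b} and \eqref{e:c} yield
\eqref{e:m1}. Finally, \eqref{e:m3} follows from \eqref{e:duh} and the $L^1$ bound in
\eqref{e:F0}.
\end{proof}

\section{Approximation}\label{s:approx}

\subsection{The approximating kernels}
For $n\ge1$ let $\tau_n=n^{-\alpha}$ and $\phi_n=\varphi_{\tau_n}$, so that $\phi_n$ is
supported in $B(0,1/n)$. Define
\[
\nu_n(x,du)=\I_{\{|u|\le1/n\}}\,\nu_0(du)+\I_{\{|u|>1/n\}}\int\phi_n(x-z)\,\nu(z,du)\,dz,
\]
and let $L_n$ be the corresponding operator. The kernels $\nu_n$ are symmetric and satisfy
\textbf{A2} with the same $M$ and $\eta$. So all of the above applies to $L_n$, with
constants independent of $n$. The measure $|\nu_n(x,\cdot)-\nu(x,\cdot)|$ is at most
$Mn^{-\eta}\nu_0$ on $\{|u|>1/n\}$ and at most $M\nu_0$ elsewhere. Therefore
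\begin{equation}\label{e:Ln}
\sup_u\frac{|\Delta_uf(x)|}{|u|^\rho\wedge1}\le K\quad\Longrightarrow\quad
|(L_n-L)f(x)|\le CK(n^{-\eta}+n^{\alpha-\rho}).
\end{equation}

We recall the bounded perturbation theorem \cite[Theorems III.1.3 and III.1.10]{EN}. If
$\mathcal G$ generates a strongly continuous semigroup $Q_t$ on a Banach space and $V$ is a
bounded operator, then $\mathcal G+V$ generates the strongly continuous semigroup given by
the norm convergent series
\begin{equation}\label{e:dyson}
\sum_{j\ge0}S_j(t),\qquad S_0(t)=Q_t,\quad S_{j+1}(t)f=\int_0^tQ_{t-s}VS_j(s)f\,ds.
\end{equation}

\begin{lemma}\label{l:Pn}
An extension of $(L_n,C_0^2)$ generates a strongly continuous contraction semigroup $P^n_t$
on $C_0$. For all $0<\tau\le1$ and $y\in\Rd$, the function
$P^n_{t-\tau}[\varphi_\tau(\cdot-y)]$ is a regular solution for $L_n$ started at
$(\tau,y)$.
\end{lemma}
\begin{proof}
On $C_0^2$ we have $L_n=L^{\nu_0}+V$, where
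\[
Vf(x)=\int\phi_n(x-z)\int_{|u|>1/n}\big(f(x+u)-f(x)\big)\big(\nu(z,du)-\nu_0(du)\big)\,dz.
\]
The operator $V$ is bounded on $C_0$ and on $C_0^2$, and $Q_tf=g_t^{\nu_0}*f$ is a strongly
continuous semigroup on both spaces. So \eqref{e:dyson} defines a semigroup $P_t^n$ on $C_0$
which preserves $C_0^2$ and whose generator extends $(L_n,C_0^2)$. For $f\in C_0^2$ the
function $P^n_tf$ solves $\partial_tU=L_nU$. By Lemma~\ref{l:max} and density, $P^n_t$ is a
contraction on $C_0$.

Lemmas~\ref{l:w} and~\ref{l:g} give $\|Vf\|_*\le C_n\|f\|_*$ and
$\|Q_tf\|_*\le C_T\|f\|_*$ for $t\le T$, first with $T=1$ and then by the semigroup law. By
induction, $\|S_j(t)f\|_*\le C_T(C_TC_nt)^j\|f\|_*/j!$. Hence $\|P^n_tf\|_*$ is bounded on
$[0,T]$ if $\|f\|_*<\infty$.
\end{proof}

Our approximation of the heat kernel is the continuous nonnegative function
\[
k^n_t(x,y)=P^n_{t-\tau_n}[\phi_n(\cdot-y)](x),\qquad t\ge\tau_n.
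\]
Proposition~\ref{p:main} applies to $k^n_t(\cdot,y)$. It remains to control the dependence
on $y$.

\begin{lemma}\label{l:y}
If $2\tau_n\le s\le1$ and $t\ge2s$, then
\[
|k_t^n(x,y)-k^n_t(x,y')|\le C(1\wedge t)^{-d/\alpha}
\big(s^{\theta/\alpha}+|y-y'|^\eta+s^{-1/\alpha}|y-y'|\big).
\]
\end{lemma}
\begin{proof}
By \eqref{e:m2}, $\|P^n_r[\varphi_\tau(\cdot-y)]\|_\infty\le C(1\wedge r)^{-d/\alpha}$ for
all $r>0$ and $\tau\le1$. We integrate against $f(y)\,dy$ and let $\tau\to0$ to get
\begin{equation}\label{e:ultra}
\|P^n_rf\|_\infty\le C(1\wedge r)^{-d/\alpha}\|f\|_1,\qquad f\in C_0\cap L^1.
\end{equation}
Let $m=\nu_n(y,\cdot)$, $m'=\nu_n(y',\cdot)$ and $r=s-\tau_n\ge s/2$. By \eqref{e:m3} and
Lemma~\ref{l:g},
\begin{align*}
\|k^n_s(\cdot,y)-k^n_s(\cdot,y')\|_1
&\le Cs^{\theta/\alpha}+\|g_r^m-g_r^{m'}\|_1+|y-y'|\,\|Dg_r^{m'}\|_1\\
&\le C\big(s^{\theta/\alpha}+|y-y'|^\eta+s^{-1/\alpha}|y-y'|\big).
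\end{align*}
Now apply $P^n_{t-s}$ and use \eqref{e:ultra}.
\end{proof}

\subsection{Proof of Theorems \ref{t:exist} and \ref{t:est}}
Consider a compact subset of $(0,\infty)\times\Rd\times\Rd$. For large $n$ the functions
$k^n$ are defined and uniformly bounded there. By \eqref{e:m1} and Lemma~\ref{l:A} they are
equicontinuous in $x$, and also in $t$, because $|\partial_tk^n|\le M\A_xk^n$. They are
equicontinuous in $y$ by Lemma~\ref{l:y}: we first choose $s$ small, and then note that the
finitely many functions with $2\tau_n>s$ are continuous. By the Arzel\`a--Ascoli theorem, a
subsequence converges locally uniformly to a continuous function $p\ge0$. From now on $n$
runs through this subsequence.

The bound \eqref{e:m1} passes to the limit, which gives \eqref{e:sec} and the case $k=0$ of
\eqref{e:up}. Then \eqref{e:hol} follows from \eqref{e:march} if $|x-x'|\le t^{1/\alpha}$,
and from \eqref{e:up} otherwise. By \eqref{e:A},
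\begin{equation}\label{e:Ap}
\A_xp_t(x,y)\le C(1+t)^Nt^{-1}G_t(y-x).
\end{equation}

For $t$ in a compact subset of $(0,\infty)$, \eqref{e:m1} gives
$|\Delta_uk^n_t(\cdot,y)(x)|\le K(|u|^\rho\wedge1)$, with $K$ independent of $n,t,x,y,u$.
This majorant is $\nu_0$-integrable. By dominated convergence, $L_xp_t(x,y)$ is continuous
in $t$, and in view of \eqref{e:Ln} it is the bounded pointwise limit of
$L_nk^n_t(\cdot,y)(x)$. Letting $n\to\infty$ in
\[
k^n_t(x,y)-k^n_s(x,y)=\int_s^tL_nk^n_r(\cdot,y)(x)\,dr,\qquad0<s<t,
\]
we obtain \eqref{e:eq}. The case $k=1$ of \eqref{e:up} follows from \eqref{e:eq},
\eqref{e:LA} and \eqref{e:Ap}.

We turn to \eqref{e:init}. We have
$\int k^n_t(x,y)f(y)\,dy=P^n_{t-\tau_n}(\phi_n*f)(x)$ for compactly supported $f\in C_0$, and
then for all $f\in C_0$ by \eqref{e:m1} and density. The left side tends to $P_tf(x)$ by
dominated convergence. Since $\phi_n*f\to f$ uniformly and the operators $P^n_t$ are
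contractions,
\begin{equation}\label{e:conv}
P^n_{t-\tau_n}f_n(x)\to P_tf(x)\qquad\text{whenever $f_n\to f$ in $C_0$.}
\end{equation}
In particular $\|P_tf\|_\infty\le\|f\|_\infty$. If $f\in C_0^2$, then $L_nf\to Lf$ in $C_0$
by \eqref{e:Ln}, and $P^n_{t-\tau_n}f-f=\int_{\tau_n}^tP^n_{s-\tau_n}L_nf\,ds$. So
\eqref{e:conv} yields
\begin{equation}\label{e:dynkin}
P_tf(x)-f(x)=\int_0^tP_sLf(x)\,ds,\qquad f\in C_0^2.
\end{equation}
This proves \eqref{e:init} for $f\in C_0^2$, and by density for all $f\in C_0$.\qed

\section{The semigroup and uniqueness}\label{s:semi}

\subsection{Proof of Theorem \ref{t:semi}}
Let $f\in C_0$, $U(t,x)=P_tf(x)$ for $t>0$, and $U(0,\cdot)=f$. The function $U$ is
continuous, by dominated convergence for $t>0$ and by \eqref{e:init} at $t=0$. By
\eqref{e:up},
\[
|U(t,x)|\le C(1+t)^N\int w(z)\,|f(x+t^{1/\alpha}z)|\,dz,
\]
so $e^{-t}U\in C_0([0,\infty)\times\Rd)$. The bounds \eqref{e:up} and \eqref{e:Ap} allow us
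to move $\partial_t$ and $L$ under the integral defining $U$, and so $U$ solves
\eqref{e:cauchy}. Any solution in the stated class belongs to $C_0([0,T]\times\Rd)$ for every
$T$. Hence it equals $U$, by Lemma~\ref{l:max} applied to the difference.

Uniqueness, applied to $U(s+t,x)$, gives $P_{s+t}=P_tP_s$. The semigroup is strongly
continuous by \eqref{e:init}, and its generator extends $(L,C_0^2)$ by \eqref{e:dynkin}.
Finally, take $f\in C_0^2$ with $f(0)=1$, and let $f_R=f(\cdot/R)$. By \eqref{e:dynkin},
\eqref{e:LA} and \eqref{e:Asc},
\[
\|P_tf_R-f_R\|_\infty\le tMR^{-\alpha}\|\A f\|_\infty.
\]
Letting $R\to\infty$ we get $\int p_t(x,y)\,dy=1$.\qed

\subsection{Identification of the kernel}
The kernel is unique in the sense considered in \cite{BSK}. Indeed, let $\tilde p_t(x,y)$ be
continuous in $y$ and satisfy \eqref{e:eq}--\eqref{e:hol}, with any locally bounded function
of $t\ge0$ in place of $C(1+t)^N$. For $s>0$, the function
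$(t,x)\mapsto\tilde p_{s+t}(x,y)$ is a solution in $C_0([0,T]\times\Rd)$. By
Lemma~\ref{l:max} it equals $P_t[\tilde p_s(\cdot,y)](x)$. Hence the integral operators
$\tilde P_t$ of $\tilde p$ satisfy $\tilde P_{s+t}f=P_t\tilde P_sf$ for $f\in C_0$. Letting
$s\to0$ we get $\tilde P_t=P_t$, and so $\tilde p=p$.

We close by showing that $p$ is the very function defined in \cite{BSK}. This is not needed
for the proofs above. Let
\begin{gather*}
p^0_t(x,y)=g^y_t(y-x),\qquad\Phi_t(x,y)=(L_x-\partial_t)p^0_t(x,y),\\
(F\boxtimes H)_t(x,y)=\int_0^t\!\int F_{t-s}(x,z)H_s(z,y)\,dz\,ds.
\end{gather*}

\begin{proposition}
We have $p=p^0+p^0\boxtimes\sum_{k\ge1}\Phi^{\boxtimes k}$, where the series and the
integrals converge absolutely.
\end{proposition}
\begin{proof}
Since $\Phi_t(\cdot,y)=(L-L^y)p^0_t(\cdot,y)$, Lemmas~\ref{l:g} and~\ref{l:A} and
\eqref{e:LA} give $|\Phi_t(x,y)|\le Ct^{-1}|x-y|^\theta G_t(x-y)$. Let $F=p$ or $F=p^0$, so
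that $F_t(x,y)\le C_TG_t(x-y)$ for $t\le T$. In $F\boxtimes|\Phi|^{\boxtimes k}$ the time is
split as $t=t_0+\dots+t_k$, and some $t_i$ is at least $t/(k+1)$. We estimate the majorant
of that factor in $L^\infty$ and the other majorants in $L^1$. By \eqref{e:mom} and
Dirichlet's integral, with $\sigma=\theta/\alpha$,
\[
(F\boxtimes|\Phi|^{\boxtimes k})_t\le
C_T^{k+1}\Big(\frac{k+1}t\Big)^{d/\alpha}\frac{t^{k\sigma}}{\Gamma(1+k\sigma)},\qquad
|\Phi|^{\boxtimes k}_t\le
C^k\Big(\frac kt\Big)^{d/\alpha}\frac{t^{k\sigma-1}}{\Gamma(k\sigma)},
\]
the second bound being obtained in the same way. Both bounds are summable in $k$.

By Theorem~\ref{t:semi}, the function $s\mapsto P_{t-s}[p^0_s(\cdot,y)](x)$ has derivative
$-P_{t-s}[\Phi_s(\cdot,y)](x)$ on $(0,t)$. It equals $p^0_t(x,y)$ at $s=t$. It tends to
$p_t(x,y)$ as $s\to0$, by \eqref{e:up} and the continuity of $p$. Hence
$p=p^0+p\boxtimes\Phi$. Iteration gives
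$p=p^0+p^0\boxtimes\sum_{j=1}^{k-1}\Phi^{\boxtimes j}+p\boxtimes\Phi^{\boxtimes k}$, and the
last term tends to $0$ as $k\to\infty$.
\end{proof}

\end{document}
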